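\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ssc}{\text{sc}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Polyfold Fredholm Theory:\\ Solution Sets without Branching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction and Survey of Results}

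This paper is devoted to the perturbation theorem of Hofer, Wysocki and Zehnder, \cite[Theorem 1.2]{HWZ3}. That theorem brings a proper Fredholm section of a polyfold bundle into general position by a small multivalued perturbation. The resulting solution set is a weighted branched suborbifold. We prove that the branching can be avoided. If the fibers of the bundle are nonzero along the solution set, then a suitable small multisection has as its solution set an immersed compact smooth manifold with a constant weight. Under two dimension conditions, which hold in Gromov-Witten theory, it is an embedded submanifold and contains no point with nontrivial isotropy. The invariants of \cite{HWZ3} are then ordinary integrals over the perturbed moduli space, divided by an integer.

\subsection{Background}

We use the language of ep-groupoids, strong bundles, auxiliary norms and $\ssc^+$-multisections from \cite{HWZ3}.

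Multivalued perturbations were developed by Fukaya and Ono \cite{FO} and by Cieliebak, Mundet i Riera and Salamon \cite{CMS}. Their zero sets were studied by McDuff \cite{Mc}, who resolves an orbifold by a branched manifold. For polyfolds the perturbation theory and the integration theory over branched sets are found in \cite{HWZ3,HWZint,HWZbook}. The most explicit description of the perturbed solution sets known to us is due to McDuff and Wehrheim \cite{MW}. Their multisections are orbits of one section under a finite group acting on a nonproper groupoid, and the solution sets are still weighted branched orbifolds. Manifolds have been extracted from orbifold problems in a different way, in the presence of a normal complex structure, by single-valued perturbations \cite{BX} followed by a resolution of singularities \cite{AB}. That procedure leads to other invariants than those of \cite{HWZ3}. Here no complex structure or orientation is needed, and the manifold is the solution set itself.

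The usual order of the construction is reversed in this paper. We first find the manifold, and afterwards a multisection which cuts it out. Several tools are borrowed. The finite-dimensional reduction by a global vector bundle goes back to Siebert \cite{Si}, and the bundle is supplied by a theorem of Pardon \cite{P1}. The treatment of multisections with signed weights is guided by the Dold-Thom theorem \cite{DT}. Proposition \ref{degree} is a form of Atiyah duality \cite{At} for orbifolds, in the spirit of \cite{Ch,P2}. Finally, we use the holonomic approximation theorem of Eliashberg and Mishachev, together with the classical device of adding a normal direction \cite{EM}.

\subsection{Survey of the Main Results}

Throughout, $p:W\to Z$ is a strong polyfold bundle, possibly with boundary with corners, built on separable Hilbert spaces as in \cite{HWZ3}. We fix an auxiliary norm $N$ and a proper Fredholm section $f$ of index $n$, with compact solution set $S=S(f)$. (If the index varies, the open and closed parts of $S$ are treated separately.) A model for these data is denoted by $F:X\to E$, and $Z$ is identified with the orbit space $|X|$. The isotropy group of an object $x$ is $G_x$. For $z=|x|$ we write $\sharp G_z=\sharp G_x$ and $\dim W_z=\dim E_x$.

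Let $M$ be a compact $n$-dimensional manifold with corners. An {\bf immersion} $\psi:M\to Z$ is an sc-smooth map whose local lifts to $X$ have injective tangent maps and preserve the degeneracy index. We fix a lift near each point and denote it again by $\psi$. A {\bf sheet} through an object $x$ is a pair $(m,\gamma)$ with $m\in M$ and $\gamma:\psi(m)\to x$ a morphism. A {\bf germ of a section along $\psi$} assigns to every $m\in M$ a germ $s_m$ at $\psi(m)$ in such a way that, locally in $m$, these are the germs of one section.

\begin{defn}\label{unbranched}
Let $\lambda$ be an $\ssc^+$-multisection. The pair $(f,\lambda)$ is {\bf unbranched}, with {\bf model} $(M,\psi,q)$, if it is in general position and there is a germ $s$ of an $\ssc^+$-section along the immersion $\psi:M\to Z$ having the following property. Near every object $x$, the multisection has a local section structure consisting of
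\begin{itemize}
\item the sections $\gamma_*s_m$, one for each sheet $(m,\gamma)$ through $x$, each of weight $1/q$ and each taking the value $F(x)$ at $x$, and
\item sections whose value at $x$ differs from $F(x)$.
\end{itemize}
\end{defn}

In this situation the local branches of the solution set are the sheets of $\psi$, so that
$$
S(f,\lambda)=\psi(M)\qquad\text{and}\qquad \lambda(f(z))=\frac{\sharp G_z\cdot \sharp\psi^{-1}(z)}{q}.
$$
The manifold $M$ may be disconnected or empty.

\begin{thm}[Unbranched Perturbation]\label{main}
Assume that $\dim W_z\geq 1$ for all $z\in S$. Then for every open neighborhood $U$ of $S$ and every $\varepsilon>0$ there is an $\ssc^+$-multisection $\lambda$, supported in $U$ and satisfying $N(\lambda)<\varepsilon$, for which $(f,\lambda)$ is unbranched.

If $\ell\geq2$ is any integer divisible by all the primes which divide one of the orders $\sharp G_z$, $z\in S$, then one can take $q$ to be a power of $\ell$ and all weights of $\lambda$ to lie in $\Z[1/\ell]$.
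\end{thm}

\begin{thm}[Embedded Solution Sets]\label{embedded}
Consider the following conditions at all objects $x$ with $F(x)=0$.
\begin{itemize}
\item[(a)] $\dim E_x>\max\{n,1\}$.
\item[(b)] The fixed subspace of every $g\in G_x\setminus\{1\}$ has codimension greater than $n$ in $T_xX$.
\end{itemize}
If (a) holds, then in Theorem \ref{main} one can achieve that $\psi$ is a homeomorphism of $M$ onto $S(f,\lambda)$. If (b) holds as well, one can achieve in addition that all solutions have trivial isotropy. The solution set is then a compact smooth submanifold with corners of $Z$, and its weight function is the constant $1/q$.
\end{thm}

An orientation of $f$ orients $M$. Whenever integrals occur we assume that the isotropy groups act effectively, so that the branched integral of \cite{HWZ3,HWZint} is normalized by $1/\sharp G_x$. The invariants of \cite[Theorems 1.3 and 1.4]{HWZ3} become
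\begin{equation}\label{integrals}
\Phi_f([\omega])=\frac1q\int_M\psi^*\omega,\qquad
\Psi_f([\omega,\theta])=\frac1q\Bigl(\int_M\psi^*\omega-\int_{\partial M}\psi^*\theta\Bigr).
\end{equation}
Our method also shows that these integrals are the only obstruction to removing all solutions.

\begin{thm}[Completeness of the Invariants]\label{vanishing}
Let $f$ be oriented, $\partial Z=\emptyset$, and $\dim W_z\geq2$ for all $z\in S$. The following are equivalent.
\begin{itemize}
\item[(1)] For every open neighborhood $U$ of $S$, the map $\Phi_{f|U}:H^*_{dR}(U)\to\R$ vanishes.
\item[(2)] For every open neighborhood $U$ of $S$ and every $\varepsilon>0$ there is an $\ssc^+$-multisection $\lambda$, supported in $U$, with $N(\lambda)<\varepsilon$ and $S(f,\lambda)=\emptyset$.
\end{itemize}
\end{thm}

All three results rest on Theorem \ref{prescribe}, a homological criterion for a given manifold to be the solution set of a multisection.

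\subsection{Examples and the Application to Gromov-Witten}

In the Gromov-Witten polyfold of a closed symplectic manifold of positive dimension, see \cite[Section 1.3]{HWZ3} and \cite{HWZgw}, the fibers are infinite-dimensional. A nontrivial automorphism of a stable map moves some small disk in the domain off itself, and no nonzero variation supported in this disk is fixed. Hence (a) and (b) hold. For every genus and every homology class, the Cauchy-Riemann section therefore has arbitrarily small perturbations whose moduli space is a closed oriented manifold of constant weight, consisting of stable curves without automorphisms.

The following examples show that the hypotheses cannot be dropped. We write $\Sigma$ for the teardrop, the sphere with one cone point of prime order $p_0$. It is not covered by a manifold.

\begin{itemize}
\item[(1)] For the zero bundle over $\Sigma$, a model would be a manifold covering $\Sigma$. Thus Theorem \ref{main} fails if zero fibers are admitted.

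\item[(2)] The zero section of $T\Sigma$ has degree $1+1/p_0$. Thus $p_0$ must divide $q$.

\item[(3)] Let $n\geq2$ be even, let $Z$ be the weighted projective space ${\mathbb P}(2,\ldots,2)$ of complex dimension $n$, and let $f$ be the zero section of $W={\mathcal O}(1)^{\oplus n/2}$. The index and the real rank both equal $n$. An injective $\psi$ would embed $M$ in ${\mathbb C}P^n$ with normal bundle $\psi^*W$. Its dual class would be $c\,h^{n/2}$, with $h$ the hyperplane class and $c$ an integer. Here $c\neq0$, since $e(W)=(h/2)^{n/2}\neq0$. The self-intersection formula gives $c^2=2^{-n/2}c$, which is impossible. Thus the bound $\dim E_x>n$ in (a) is sharp.

\item[(4)] Let $f$ be the projection $\Sigma\times\R^3\to\R^3$, so that $n=2$. For a small unbranched perturbation the map $M\to\Sigma$ has nonzero degree and hits the cone point. Thus the bound in (b) is sharp. If the perturbation were $C^1$-small, $M\to\Sigma$ would be a covering. Hence smallness with respect to $N$ cannot be replaced by $C^1$-smallness.

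\item[(5)] Theorem 1.2 of \cite{HWZ3} also allows one to start from a given multisection $\lambda_0$ and to pass to $\lambda_0\oplus\lambda$. We treat the case that $\lambda_0$ is trivial, and Theorem \ref{embedded} is false otherwise. Let $f$ be the projection $S^1\times\R^3\to\R^3$. Let $\lambda_0$ have the branches $0$ and $s$, where $s:S^1\to\R^3$ vanishes on an arc but not everywhere. Suppose that $\lambda$ is small and that the solution set $S(f,\lambda)\cup S(f-s,\lambda)$ is a transversally cut out submanifold. Each of the two parts is then a union of components. Some component of the first part winds around $S^1$. It meets the second part over the arc and hence belongs to it. This is impossible where $|s|>2N(\lambda)$.
\end{itemize}

We give no bound for the exponent in $q=\ell^i$, and we do not treat perturbations prescribed in advance on $\partial Z$.

\section{Finite-Dimensional Reduction}

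In this section we confine all perturbations to the image of a vector bundle of finite rank, and we introduce multisections whose weights may be negative.

\subsection{The Thickened Solution Set}

As in \cite{HWZ3}, $T^\partial_xX$ is the intersection of the tangent spaces of the local faces at $x$. General position of $(f,\lambda)$ means that $(F-s)'(x)$ maps $T_x^\partial X$ onto $E_x$ whenever $s$ is a local section with $s(x)=F(x)$. It suffices to check this for one local section structure, \cite[Section 4.3]{HWZ3}. We use the following known facts.

\begin{itemize}
\item[(F1)] Every object $x$ has arbitrarily small neighborhoods $U_x$ on which the groupoid is given by an action of $G_x$. There are invariant sc-smooth partitions of unity, and every smooth vector of $E$ is a value of a local $\ssc^+$-section. See \cite[Sections 2.1, 3.5, 5.2]{HWZ3}.

\item[(F2)] The set $S$ has a closed neighborhood in which every sequence $(z_i)$ with $N(f(z_i))\leq1$ has a convergent subsequence. See \cite[Section 4.2]{HWZ3}.

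\item[(F3)] Let $F(x)=0$, and let $s_1,\ldots,s_r$ be local $\ssc^+$-sections whose values at $x$, together with $F'(x)(T_x^\partial X)$, span $E_x$. Then near $(x,0)$ the solutions $(x',v)$ of $F(x')=\sum v_is_i(x')$ form a smooth manifold with corners of dimension $n+r$. It has the induced topology and degeneracy index, and its inclusion is sc-smooth. Its tangent spaces are the kernels of the linearizations, and these linearizations are surjective on $T_{x'}^\partial X\oplus\R^r$. See \cite{HWZ2} and \cite[Section 4.4]{HWZ3}.
\end{itemize}

\begin{prop}\label{reduction}
Let $k\geq1$ be an integer with $\dim W_z\geq k$ on $S$, and let $U$ and $\varepsilon$ be given. After replacing $Z$ by a neighborhood of $S$ in $U$, there are an sc-smooth Euclidean vector bundle $V\to X$ of finite rank $r$, on whose fibers the isotropy groups act faithfully, and a fiberwise linear functor $\iota:V\to E$ taking sc-smooth sections to $\ssc^+$-sections, with the following properties.
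\begin{itemize}
\item[(1)] $\rank\iota_x\geq k$ and $N(\iota v)\leq\varepsilon|v|/2$.
\item[(2)] The set $\{(x,v)\in V\mid F(x)=\iota v,\ |v|\leq1\}$ has a compact orbit space. Its image $K\subset Z$ has finite covering dimension.
\item[(3)] Let $B\subset V$ be the open unit ball bundle. Then
$$Y=\{(x,v)\in B\mid F(x)=\iota v\}$$
is an orbifold with corners of dimension $n+r$, and the conclusions of (F3) hold at all its points. We denote the projection by $\pi:Y\to X$.
\item[(4)] If $n\geq0$ and (b) holds, then the set of $y\in Y$ with $G_{\pi(y)}\neq1$ is locally contained in a finite union of zero sets of submersions to $\R^{n+1}$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{bundle} in the appendix there is a bundle $V'$ near $S$ whose fibers over $S$ contain the regular representations. Let $F(x)=0$. Choose a finite-dimensional smooth $G_x$-invariant subspace $C\subset E_x$ with $\dim C\geq k$ and $F'(x)(T_x^\partial X)+C=E_x$. There is an equivariant surjection from a sum of copies of $V'_x$ onto $C$. We extend it over $U_x$ by $\ssc^+$-sections, average over $G_x$, multiply by an invariant cut-off function, and transport it by morphisms. The resulting functor has rank at least $k$ and satisfies the hypothesis of (F3) at all solutions near $x$. Let $(V,\iota)$ be the direct sum of finitely many of these functors, chosen so that the neighborhoods cover $S$.

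Faithfulness and the rank condition hold on $S$, hence near $S$. On a small closed neighborhood of $S$ we also have (F2) and a bound $N(\iota v)\leq\text{const}\cdot|v|$. Over this neighborhood, the solutions of $F(x)=\iota v$ with $|v|\leq\delta$ have a compact orbit space for small $\delta$, and these spaces decrease to $S\times\{0\}$. For small $\delta$ they therefore lie over the interior of the neighborhood, and in the region where (F3) applies. Replacing $\iota$ by $\delta\iota$ gives (1)--(3); for the dimension of $K$ see Lemma \ref{dimension}.

Assume (b). For $g\in G_x\setminus\{1\}$ choose an $(n+1)$-dimensional smooth subspace of $T_xX$ on which $1-Tg$ is injective, and enlarge $C$ to contain its image under $F'(x)$. This subspace then lies in the image of $d\pi$ at $(x,0)$. For a suitable $\xi:U_x\to\R^{n+1}$, linear in a chart, the map $(\xi-\xi\circ g)\circ\pi$ is consequently a submersion near $(x,0)$. It vanishes over the fixed points of $g$. Adding the other summands only enlarges the tangent spaces along $v=0$. Hence (4) holds for small $\delta$.
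\end{proof}

We record three consequences. First, $Y$ is closed in $B$, and the fiber $Y_x=Y\cap B_x$ is empty or is the intersection of the ball $B_x$ with an affine subspace of codimension $\rank\iota_x\geq k$. Second, $\ker d\pi=\ker\iota$, so that
\begin{equation}\label{rankpi}
\rank d\pi=n+\rank\iota\geq n+k.
\end{equation}
Third, near every object $V$ has a trivialization $v=(v_1,\ldots,v_r)$, not necessarily orthonormal, in which
\begin{equation}\label{adapted}
v_1=\xi\circ\pi\quad\text{on $Y$, for an sc-smooth function $\xi$.}
\end{equation}
Indeed, in a bundle chart take a continuous linear functional $l$ with $l\circ\iota_x\neq0$, and put $v_1=l(\iota v)$ and $\xi=l\circ F$.

\subsection{Signed Multisections and Principal Parts}

Let $R$ be $\Z[1/\ell]$, with $\ell$ as in Theorem \ref{main}, or $\Q$. By (F1) we may assume that all isotropy orders of $X$ are bounded and invertible in $R$. A sheaf of $R$-modules on an object space, with an action of the morphisms, defines a sheaf on the orbit space by taking invariant sections. The stalk at $|x|$ is the $G_x$-invariant part of the stalk at $x$, so this operation is exact. We use the same symbol for both sheaves. For the same reason the Thom isomorphism and Poincar\'e-Lefschetz duality hold on our orbifolds, with coefficients in $R$ twisted by orientations.

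Let $\fo$ be the orientation sheaf of $V$ over $R$. The tautological section $v$ of $V$ over $Y$ has the compact zero set $S$. It defines a relative Euler class
$$e\in H^r_c(Y;\fo).$$

Let $\cA$ be the sheaf on $X$ whose stalk at $x$ is the free $R$-module on the germs at $x$ of sc-smooth sections of $B$. A germ $\sigma$ at $x$ is {\bf solving} if $\sigma(x)\in Y$. The germs which are not solving span a subsheaf $\cN\subset\cA$, whose elements we call {\bf solution-free}. The stalks of $\cP=\cA/\cN$ are free on the solving germs.

\begin{defn}
A {\bf signed multisection} is a section $\mu\in\Gamma(K;\cA)$. Its {\bf principal part} is its image in $\Gamma(K;\cP)$. The {\bf mass} of an element of $\cA_x$ or $\cP_x$ is the sum of its coefficients. The element is {\bf positive}, written $\geq0$, if no coefficient is negative.
\end{defn}

For sections of $\cA$ the mass is locally constant and positivity is an open condition. For positive sections of $\cP$ the mass is upper semicontinuous. By the strata of $Y$ we mean the sets of constant degeneracy index.

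\begin{defn}
A {\bf cut-out manifold} $(M,\varphi,\tau)$ consists of a compact $n$-dimensional manifold with corners $M$, a smooth map $\varphi:M\to Y$, and a germ $\tau$ of a section of $B$ along $\pi\circ\varphi$, subject to the following condition at every $m\in M$. The map $v-\tau_m\circ\pi$ vanishes at $\varphi(m)$, its restriction to the stratum through $\varphi(m)$ is a submersion there, and $\varphi$ is a diffeomorphism from a neighborhood of $m$ onto its zero set near $\varphi(m)$.
\end{defn}

The map $\psi=\pi\circ\varphi$ is then an immersion, because $\varphi=\tau_m\circ\psi$ near $m$. The derivative of $v-\tau\circ\pi$ identifies the normal bundle of $\varphi$ with $\varphi^*V$, so that there is a Gysin class $\varphi_!1\in H^r_c(Y;\fo)$. We define $[M]\in\Gamma(K;\cP)$ by
$$
[M]_x=\sum_{\text{sheets $(m,\gamma)$ through $x$}}\gamma_*\tau_m .
$$
This is a continuous section. Indeed, by compactness of $M$ and (F1), the sheets through objects $x'$ near $x$ are continuations of the finitely many sheets through $x$. Moreover, $\gamma_*\tau_m$ is solving at $x'$ precisely if $x'$ lies on the corresponding sheet. The mass of $[M]$ at $x$ is $\sharp G_x\cdot\sharp\psi^{-1}(|x|)$.

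\begin{lem}\label{tolambda}
Let $\mu$ be a positive signed multisection of mass $1$ with principal part $\frac1q[M]$. Then there is an $\ssc^+$-multisection $\lambda$ with weights in $R$, supported in $U$ and satisfying $N(\lambda)<\varepsilon$, for which $(f,\lambda)$ is unbranched with model $(M,\pi\circ\varphi,q)$.
\end{lem}

\begin{proof}
The section $\mu$ extends to an open neighborhood of the compact set $K$, on which it is still positive and of mass $1$. Let $\chi:Z\to[0,1]$ be sc-smooth, supported in this neighborhood, and equal to $1$ near $K$. Where $\mu=\sum w_i\sigma_i$, let $\lambda$ have the local sections $\iota(\chi\sigma_i)$ with weights $w_i$. Elsewhere let $\lambda$ be trivial. If $F(x)=\iota(\chi\sigma_i)(x)$, then $\chi\sigma_i(x)\in Y$. Hence $|x|\in K$, $\chi=1$ near $x$, and $\sigma_i$ is solving. This gives the local section structures of Definition \ref{unbranched}, with $s=\iota\tau$.

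Let $L$ be the linearization of $F-\iota v$ at $\varphi(m)$. Every vector of the fiber of $E$ has the form $L(\zeta,u)$ with $\zeta\in T^\partial X$. The kernel of $L$ on $T^\partial X\oplus\R^r$ is the tangent space of the stratum of $Y$, and $(\zeta,u)\mapsto u-d\tau(\zeta)$ maps it onto $\R^r$. Adding an element of this kernel we achieve $u=d\tau(\zeta)$. Then $L(\zeta,u)=(F-\iota\tau)'\zeta$, which proves general position.
\end{proof}

\section{Multisections with Prescribed Solution Set}

The aim of this section is the following theorem. Its first part is a linear problem, similar to finding a meromorphic function with given principal parts. The second part removes the negative weights.

\begin{thm}[Prescribed Solution Set]\label{prescribe}
Let $(M,\varphi,\tau)$ be a cut-out manifold, possibly empty, and let $w\in R$, $w>0$.
\begin{itemize}
\item[(1)] There is a signed multisection of mass $1$ with principal part $w[M]$ if and only if $w\,\varphi_!1=e$.
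\item[(2)] Assume this, and assume that the mass of $w[M]$ is everywhere less than $1$. Then there is a positive signed multisection of mass $1$ with principal part $w[M]+\sum_iw_i[M_i]$, for finitely many cut-out manifolds $M_i$ and positive $w_i\in R$. If $k\geq2$, no $M_i$ is needed.
\end{itemize}
\end{thm}

\subsection{The Linear Problem}

Let $I=[0,1]$. A {\bf $j$-cube} at $x$ is a germ along $\{x\}\times I^j$ of an sc-smooth family $\sigma(\cdot,t)$, $t\in I^j$, of sections of $B$. It is degenerate if it is independent of one of the variables $t_i$. Let $\cA_j$ be the sheaf of free $R$-modules on the $j$-cubes, modulo the degenerate ones. Let $\cN_j\subset\cA_j$ be spanned by the cubes with $\sigma(x,t)\notin Y$ for all $t$, and put $\cP_j=\cA_j/\cN_j$. With the cubical boundary operator these are complexes whose terms of degree $0$ are $\cA$, $\cN$ and $\cP$. We place $\cA_j$ in cohomological degree $-j$ and write $\HH$ for hypercohomology; see \cite{KS} for the sheaf theory.

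In a local orthonormal trivialization, a cube is linearly homotopic to the cube $\sigma(x,t)$ which is constant in the base variable. If $\sigma(x,I^j)$ misses $Y$, then so does this homotopy near $x$. The homotopy respects faces and degeneracies. Hence evaluation at $x$ identifies the homology of the stalks of $\cA_\bullet$, $\cN_\bullet$ and $\cP_\bullet$ with
\begin{equation}\label{stalks}
H_*(B_x),\qquad H_*(B_x\setminus Y_x),\qquad H_*(B_x,B_x\setminus Y_x),
\end{equation}
computed with smooth cubes.

\begin{lem}\label{cousin}
A section $D\in\Gamma(K;\cP)$ is the principal part of a signed multisection of mass $0$ if and only if its class in $\HH^0(K;\cP_\bullet)$ vanishes.
\end{lem}

\begin{proof}
Let $\wt\cA_\bullet$ and $\wt\cN_\bullet$ be obtained by keeping only the elements of mass $0$ in degree $0$. Since $k\geq1$, there is a germ at every point which is not solving. Hence
$$0\to\wt\cN_\bullet\to\wt\cA_\bullet\to\cP_\bullet\to0$$
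is exact. By \eqref{stalks} the middle complex is acyclic, so the connecting map $\HH^0(K;\cP_\bullet)\to\HH^1(K;\wt\cN_\bullet)$ is bijective. On the other hand, $D$ lifts to $\wt\cA_0$ if and only if its image in $H^1(K;\wt\cN_0)$ vanishes. It therefore suffices to show that
$$H^1(K;\wt\cN_0)\to\HH^1(K;\wt\cN_\bullet)$$
is bijective.

For $j\geq1$ and an sc-smooth function $\chi:Z\to[0,1]$, the substitution
$$\sigma(x,t_1,\ldots,t_j)\mapsto\sigma(x,\chi(x)t_1,t_2,\ldots,t_j)$$
defines an endomorphism of $\cN_j$. It is the identity in the interior of $\{\chi=1\}$. It vanishes outside $\supp\chi$, where the new cube is degenerate. Consequently $\cN_j$ is soft on $K$. The quotient of $\wt\cN_\bullet$ by its subcomplex $\wt\cN_0$ is thus a complex of soft sheaves in negative degrees, with bounded cohomology. Since $K$ has finite dimension, its hypercohomology is computed by global sections and vanishes in degrees $\geq0$. The claim follows.
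\end{proof}

For any space or orbifold $Y'$ carrying a vector bundle $V$ of rank $r$, let $\cQ_\bullet(Y')$ be the analogous complex of germs of continuous cubes of sections of $V$, modulo the degenerate cubes and the cubes without zeros. As in \eqref{stalks}, its stalks have the homology $H_*(V_y,V_y\setminus0)$. Hence $\cQ_\bullet(Y')$ is canonically quasi-isomorphic to $\fo$ placed in degree $-r$, compatibly with pull-backs.

The assignment $\sigma\mapsto v-\sigma\circ\pi$ takes cubes missing $Y$ to cubes without zeros. The zero set of $v-\sigma\circ\pi$ is proper over the base, because $Y$ is closed in $B$ and $I^j$ is compact. We obtain a chain map $\cP_\bullet\to\pi_!\cQ_\bullet(Y)$ of sheaves on $K$, and therefore a map
$$
\Theta:\HH^0(K;\cP_\bullet)\to\HH^0_c(Y;\cQ_\bullet(Y))=H^r_c(Y;\fo).
$$

\begin{lem}\label{alexander}
The map $\Theta$ is an isomorphism.
\end{lem}

\begin{proof}
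We show that $\cP_\bullet\to R\pi_!\cQ_\bullet(Y)$ is a quasi-isomorphism. The stalk of $R\pi_!$ is the compactly supported cohomology of the fiber, and taking $G_x$-invariants is exact. In view of \eqref{stalks} it suffices to prove, for $C=Y_x$, that
\begin{equation}\label{alexmap}
H_j(B_x,B_x\setminus C)\to\HH_c^{-j}(C;\cQ_\bullet(B_x)|_C)=H_c^{r-j}(C;\fo),\qquad\sigma\mapsto v-\sigma,
\end{equation}
is bijective for all $j$. This map is defined on the chain level for every closed subset $C\subset B_x$ and commutes with restriction to closed subsets. It is thus compatible with the Mayer-Vietoris sequences.

We prove the claim for every intersection $C$ of $B_x$ with an affine subspace, by induction on $\dim C$. It is trivial if $C$ is empty, and it is excision if $C$ is a point. Otherwise cut $C$ by a hyperplane into two closed halves $C_\pm$. The groups $H_c^*(C_\pm)$ vanish. So do the groups $H_*(B_x,B_x\setminus C_\pm)$, since $B_x\setminus C_\pm$ is star-shaped about any point of $C\setminus C_\pm$. The claim for $C$ now follows from the claim for $C_+\cap C_-$.
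\end{proof}

\begin{proof}[Proof of Theorem \ref{prescribe} (1)]
A continuous section $g$ of $V$ over $Y'$ is a section of $\cQ_0(Y')$ supported in $g^{-1}(0)$. It thus has a class in $H^r_{g^{-1}(0)}(Y';\fo)$. By naturality this is the pull-back under $g$ of the class of the tautological section over the total space of $V$. The latter is a locally constant multiple of the Thom class. Restriction to a fiber shows that the factor is a constant $c$ depending only on $r$, and \eqref{alexmap} with $C=B_x$ and $j=0$ shows that $c$ is a unit. Hence the class of $g$ is $c$ times its relative Euler class.

Let $D_0$ be the principal part of the zero section of $B$, taken with weight $1$. It is mapped to the section $v$, so $\Theta(D_0)=ce$.

Next extend $\varphi$ to a local diffeomorphism $\varphi_\Omega:\Omega\to Y$, where $\Omega$ is a neighborhood of $M$ in its normal bundle. If $\Omega$ is small, the germs $v-\tau_m\circ\pi$ form one section $g$ of $V$ over $\Omega$, which vanishes transversally along $M$ and nowhere else. The image of $[M]$ in $\Gamma_c(Y;\cQ_0(Y))$ is obtained from $g$ by summing over the fibers of $\varphi_\Omega$. This summation is defined for all sheaves and is natural. On $H^r_c(\,\cdot\,;\fo)$ it is the Gysin map of $\varphi_\Omega$. Since the relative Euler class of $g$ is the Thom class of $M$ in $\Omega$, we get $\Theta([M])=c\,\varphi_!1$.

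A signed multisection as required exists if and only if $w[M]-D_0$ is the principal part of one of mass $0$. By Lemmas \ref{cousin} and \ref{alexander} this holds if and only if $w\,\varphi_!1=e$.
\end{proof}

\subsection{Removing the Negative Weights}

We begin with a local move, which bends positive branches until they cancel given negative ones.

\begin{lem}\label{move}
Let $|x|\in K$, and let $a,b\in\cN_x$ be positive and $G_x$-invariant, the mass of $a$ being at least that of $b$. Then $|x|$ has an open neighborhood $O$ with the following property. For every sc-smooth $\chi:Z\to[0,1]$ supported in $O$ and every $\delta>0$ there is a positive $h\in\Gamma(O\cap K;\cA)$, of the same mass as $a$, such that:
\begin{itemize}
\item $h=a$ outside $\supp\chi$, and $h\geq b$ in the interior of $\{\chi=1\}$.
\item The principal part of $h$ is a positive combination of cut-out manifolds lying over $\supp\chi$, and has mass less than $\delta$ everywhere. It is zero if $k\geq2$.
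\end{itemize}
\end{lem}

\begin{proof}
Adding to $b$ a multiple of the $G_x$-average of a germ which is not solving, we may assume that the masses agree. Passing to a common denominator we write $a=w_0\sum a_i$ and $b=w_0\sum b_i$ with the same finite index set. Choose smooth paths $c_i$ in $B_x$ from $a_i(x)$ to $b_i(x)$. If $k\geq2$, then $B_x\setminus Y_x$ is connected and we choose them outside $Y_x$. In a trivialization satisfying \eqref{adapted} put
$$
\sigma_i(x',t)=c_i(t)+(1-t)\bigl(a_i(x')-a_i(x)\bigr)+t\bigl(b_i(x')-b_i(x)\bigr).
$$
Take $O=|U_x|$ so small that $a$ and $b$ are invariant, that the $a_i$ and $b_i$ miss $Y$, and that the $\sigma_i$ take values in $B$, and in $B\setminus Y$ if $k\geq2$. Set $\wh\sigma_i(x')=\sigma_i(x',\chi(x'))$ and
$$
h=\frac{w_0}{\sharp G_x}\sum_{g\in G_x}\sum_i g_*\wh\sigma_i .
$$
This proves the lemma for $k\geq2$.

If $k=1$, the set of $x'\in U_x$ with $\wh\sigma_i(x')\in Y$ is compact, since it lies over $K\cap\supp\chi$, and it is contained in $\{0<\chi<1\}$. Choose a cut-off function $\chi'$ equal to $1$ near it and supported in $\{0<\chi<1\}$. For small $c\in\R^r$, the section $\wh\sigma_i+\chi'c$ takes values in $B$ over $K$ and meets $Y$ only over the interior of $\{\chi'=1\}$. By Sard's theorem almost every $c$ is a regular value of $v-\wh\sigma_i\circ\pi$ on all strata. For such $c$, the intersection of the section with $Y$ is a cut-out manifold. By \eqref{adapted}, vectors $c$ with different first coordinates give manifolds with disjoint images in $U_x$. In the formula for $h$ we now replace $\wh\sigma_i$ by the formal average of $\ell^j$ such sections with pairwise different first coordinates of $c$. The principal part then has mass at most $\ell^{-j}$ times the mass of $a$.
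\end{proof}

\begin{proof}[Proof of Theorem \ref{prescribe} (2)]
Let $\mu$ be given by part (1). By upper semicontinuity there is an $\eta<1$ such that the maximal mass of its principal part is less than $\eta$. At every point over $K$ we have the decomposition
\begin{equation}\label{decomp}
\mu=\mu^0+a-b
\end{equation}
into positive invariant germs. Here $\mu^0$ collects the solving germs, and $a$ and $b$ are the positive and negative parts of the rest. The decomposition extends to a neighborhood, on which $a$ and $b$ remain solution-free. The mass of $a$ exceeds that of $b$ by at least $1-\eta$. Let $\nu(\mu)$ be the supremum over $K$ of the mass of the negative part of $\mu$. It is finite by compactness. Let $d=\dim K$, and fix $\kappa\in R$ with $0<\kappa\leq1/(d+1)$.

Every open cover of $K$ has a finite refinement $(O_\alpha)$ such that each point of $K$ lies in at most $d+1$ of its members. There are sc-smooth functions $\chi_\alpha$, supported in $O_\alpha$, such that the interiors of the sets $\{\chi_\alpha=1\}$ cover $K$. We call such a system a {\bf good refinement}.

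\medskip
\noindent{\bf Step 1: making $\nu$ small.} At every point of $K$ apply Lemma \ref{move} to the germs $a$ and $b$ of \eqref{decomp}, and pass to a good refinement. On $O_\alpha$ we obtain $\mu=\mu^0_\alpha+a_\alpha-b_\alpha$ and a section $h_\alpha$. The difference $h_\alpha-a_\alpha$ has mass $0$ and extends by zero to $K$. Put
$$\mu'=\mu+\kappa\sum_\alpha(h_\alpha-a_\alpha).$$
At a point which lies in exactly $m$ of the sets $O_\alpha$, this is the convex combination
$$
\mu'=(1-m\kappa)\mu+\kappa\sum_\alpha(\mu^0_\alpha+h_\alpha-b_\alpha),
$$
the sum being over these $m$ indices. Each bracket has negative part of mass at most $\nu(\mu)$, and at least one bracket is positive. Hence $\nu(\mu')\leq(1-\kappa)\nu(\mu)$. For small $\delta$ the maximal mass of the principal part is still less than $\eta$. After finitely many repetitions we may assume that
\begin{equation}\label{small}
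(d+1)\,\nu(\mu)\leq\kappa(1-\eta).
\end{equation}

\noindent{\bf Step 2: making $\nu$ zero.} Choose finitely many compact sets $C_i\subset K$, whose interiors in $K$ cover $K$, such that no point lies in more than $d+1$ of them. We choose them so small that near $C_i$ there is a decomposition $\mu=\mu_i^0+a_i-b_i$ as in \eqref{decomp}, in which $a_i$ has mass at least $1-\eta$ and $b_i$ has mass at most $\nu(\mu)$. For $z\in K$ choose $i(z)$ with $z$ in the interior of $C_{i(z)}$. By \eqref{small}, Lemma \ref{move} applies at $z$ to the germs
$$
\kappa\,a_{i(z)}\qquad\text{and}\qquad b_z=\sum_{\{i\mid z\in C_i\}}b_i .
$$
We shrink the resulting neighborhood so that its trace on $K$ lies in $C_{i(z)}$ and misses every $C_i$ not containing $z$. Pass to a good refinement $(O_\alpha)$, where $O_\alpha$ lies in the neighborhood of $z_\alpha$. With $i(\alpha)=i(z_\alpha)$ put
$$\mu'=\mu+\sum_\alpha(h_\alpha-\kappa\,a_{i(\alpha)}).$$
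At a point $z$ lying in exactly $m$ of the sets $O_\alpha$ we have
$$
\mu'=(1-m\kappa)\mu+\sum_\alpha\bigl(h_\alpha+\kappa\mu^0_{i(\alpha)}-\kappa b_{i(\alpha)}\bigr).
$$
Choose an index $\beta$ with $\chi_\beta=1$ near $z$. Then $h_\beta\geq b_{z_\beta}$ and $\mu\geq-b_{i(\beta)}$ at $z$, so that
$$
\mu'\geq b_{z_\beta}-\Bigl[(1-m\kappa)\,b_{i(\beta)}+\kappa\sum_\alpha b_{i(\alpha)}\Bigr].
$$
Each set $C_{i(\alpha)}$ occurring here contains $z$. It thus meets $O_\beta$ and hence contains $z_\beta$. Therefore $b_{i(\alpha)}\leq b_{z_\beta}$ for these $\alpha$. The bracket is a convex combination of such terms, and so $\mu'\geq0$.

In both steps the principal part has changed only by positive multiples of the principal parts of the $h_\alpha$. This completes the proof of Theorem \ref{prescribe}.
\end{proof}

\section{Construction of the Manifold}

In this section $R=\Z[1/\ell]$. We construct a cut-out manifold to which Theorem \ref{prescribe} applies.

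\subsection{Manifolds Mapping onto an Orbifold}

An orbifold need not be covered by a manifold. The following substitute suffices for our purposes. Degrees are counted in orbifold charts.

\begin{prop}\label{degree}
Let $Y_0=P/G$, where $G=O(r)$ acts on the compact manifold with boundary $P$ with finite stabilizers whose orders are invertible in $R$. Then there are a compact manifold $\wh Y$, a smooth map $\rho:(\wh Y,\partial\wh Y)\to(Y_0,\partial Y_0)$ and a stable isomorphism $T\wh Y\cong\rho^*TY_0$ with respect to which the degree of $\rho$ is a power of $\ell$.
\end{prop}

\begin{proof}
Let $L$ be a $c$-connected Stiefel manifold on which $G$ acts freely, with $c$ large. An equivariant embedding of $L$ in a representation gives an equivariant Pontryagin-Thom collapse $S^0\to L^{-TL}$. Write $\pi^*_R$ for stable cohomotopy with coefficients in $R$, and $(\,\cdot\,)_{hG}$ for the reduced Borel construction. Give $P$ the structure of a finite $G$-CW complex. For a pair of subcomplexes set
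$$
h^i(A,A')=\pi_R^i\bigl((A/A'\wedge L^{-TL})_{hG}\bigr),\qquad
\bar h^i(A,A')=\pi_R^i\bigl((A/A')_{hG}\bigr).
$$
The collapse induces a natural map $t:h^*\to\bar h^*$ compatible with the long exact sequences.

Consider an orbit $G/H$ in $P$. By Atiyah duality \cite{At}, $h^{-i}(G/H)$ is the framed bordism group $\Omega_i^{\rm fr}(L/H)\otimes R$. Since $BH$ has the $R$-homology of a point, restriction to a point identifies $\bar h^{-i}(G/H)$ with $\Omega_i^{\rm fr}\otimes R$. In these terms, $t$ sends a framed manifold over $L/H$ to its induced $H$-covering. The space $L/H$ has the $R$-homology of a point up to degree $c$. For $i<c$, the inclusion of a point therefore induces an isomorphism $\Omega_i^{\rm fr}\otimes R\to\Omega_i^{\rm fr}(L/H)\otimes R$. Its composition with $t$ is multiplication by the unit $\sharp H$. Thus $t$ is bijective on orbits in all degrees greater than $-c$. By induction over the skeleta and the five lemma, $t:h^0(P)\to\bar h^0(P)$ is bijective if $c$ is large.

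The quotient $Q=(P\times L)/G$ is a compact manifold. It fibers over $Y_0$ with vertical tangent bundle $TL$, and $h^0(P)=\pi^0(Q^{-TL})\otimes R$. Hence some integral class in $\pi^0(Q^{-TL})$ is mapped by $t$ to $q\cdot1$, with $q$ a power of $\ell$. The Pontryagin-Thom construction represents this class by a map $(\wh Y,\partial\wh Y)\to(Q,\partial Q)$ together with a stable isomorphism $T\wh Y\oplus TL\cong TQ$. We compose with $Q\to Y_0$. The above description of $t$ on orbits, for $i=0$, shows that the degree is $q$.
\end{proof}

\subsection{Immersions}

To deal with the corners we realize $Y$ as a closed suborbifold of an orbifold $Y^+$ of the same dimension without boundary. This is done by pushing $Y$ into its interior along an inward pointing vector field. The bundle $V$, with its faithful isotropy actions, and the section $v$ extend to $Y^+$. In this subsection $n\geq0$.

The equations of a cut-out manifold have the special form $v-\tau\circ\pi=0$. We describe the corresponding condition on derivatives. A local $1$-form on $Y^+$ is {\bf horizontal} if at the points of $Y$ it is locally a finite sum $\sum h_i\,d(\xi_i\circ\pi)$, with $h_i$ smooth and $\xi_i$ sc-smooth functions on $X$. No condition is imposed outside $Y$. The forms $dv$ belonging to different trivializations of $V$ over $X$ differ by horizontal forms. Patching them, we obtain a bundle map $u:TY^+\to V$ which differs from each $dv$ by horizontal forms. By \eqref{rankpi} and \eqref{adapted} the following holds.
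\begin{itemize}
\item[(H1)] At every point the horizontal forms span a space of dimension at least $n+1$. Together with the components of $u$ they span the cotangent space.
\item[(H2)] Near every point, $V$ has a trivialization in which $u_1$ is horizontal.
\end{itemize}

Let $M^+$ be a compact $n$-manifold with boundary and $\varphi:M^+\to Y^+$ a smooth map. A bundle map from $\varphi^*TY^+$ to a bundle over $M^+$ is {\bf horizontal} if it is locally a finite sum $\sum(\eta_i\circ\varphi)\otimes f_i$, with horizontal forms $\eta_i$ and smooth sections $f_i$. An isomorphism
$$\Psi=(\alpha,\beta):\varphi^*TY^+\to TM^+\oplus\varphi^*V$$
is {\bf admissible} if $\alpha$ and $\beta-u$ are horizontal.

By a map $C^0$-close to $\varphi$ we mean $\varphi'=\exp_\varphi\zeta$ for a small section $\zeta$ of $\varphi^*TY^+$. Such maps are sections of an ordinary disk bundle over $M^+$. An admissible $\Psi$ can be {\bf carried} from $\varphi$ to $\varphi'$, as follows. Write $\alpha$ and $\beta-u$ as finite sums as above, with each $f_i$ supported in a small disk over which $\varphi$ lifts to a chart trivializing $V$, and replace $\eta_i\circ\varphi$ by $\eta_i\circ\varphi'$. The result is admissible, is uniformly close to $\Psi$, and equals $\Psi$ where $\varphi'=\varphi$.

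\begin{lem}\label{formal}
Every isomorphism $\Psi_0:\varphi^*TY^+\to TM^+\oplus\varphi^*V$ is homotopic through isomorphisms to an admissible one.
\end{lem}

\begin{proof}
By (H1) and compactness there is a horizontal map $a:\varphi^*TY^+\to\R^b$, of rank at least $n+1$ everywhere, such that $(u,a)$ is injective. The unit vectors in $\ker a$ are contained in finitely many manifolds of dimension at most $n+r-2$. Both $\Psi_0$ and $\Psi_1=(0,u)$ are injective on $\ker a$. Their target has rank $n+r$, so by Sard's theorem a generic path of bundle maps $\Psi_t$ joining them is injective on $\ker a$ for all $t$. Then $(\Psi_t,a)$ has a smooth left inverse, and we can write $\dot\Psi_t=A_t\Psi_t+A'_t\,a$. Solve $\dot g_t=A_tg_t$ with $g_0=1$. The derivative of $g_t^{-1}\Psi_t$ is $g_t^{-1}A'_t\,a$. Hence $\Psi_1-g_1\Psi_0$ is horizontal, and $g_1\Psi_0$ is admissible.
\end{proof}

We shall use the holonomic approximation theorem \cite[Theorem 3.1.1]{EM} in its relative form for $1$-jets. Let $A$ be a polyhedron of positive codimension in the base of a fiber bundle, and let a section of the $1$-jet bundle be given near $A$. Then there are an arbitrarily $C^0$-small diffeotopy of the base, with end map $h$, and a section of the bundle near $h(A)$ whose $1$-jet is arbitrarily $C^0$-close to the given one. If the given section is already holonomic near a subpolyhedron, then near this subpolyhedron $h$ is the identity and nothing is changed.

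\begin{lem}\label{holonomic}
Let $\Psi$ be admissible along $\varphi$. There are a map $\varphi'$, arbitrarily $C^0$-close to $\varphi$, and an admissible $\Psi'=(\alpha',\beta')$ along $\varphi'$ with $\det(\alpha'\circ d\varphi')>0$ everywhere. Under the short homotopy from $\varphi$ to $\varphi'$, the maps $\Psi$ and $\Psi'$ induce the same isomorphism of orientation sheaves.
\end{lem}

\begin{proof}
We may assume $n\geq1$, and we extend all data over an external collar of $\partial M^+$. Triangulate $M^+$ so finely that near each simplex $\varphi$ lifts to a chart in which (H2) holds. Put $J=\Psi^{-1}|_{TM^+}$, so that $\alpha J=1$, and regard $(\varphi,J)$ as a section of the $1$-jet bundle.

Apply holonomic approximation near the $(n-1)$-skeleton $A$, and interpolate with $(\varphi,J)$ away from $h(A)$. We obtain a pair close to $(\varphi,J)$ which is holonomic near $h(A)$, and we carry $\Psi$ to it. The product $\alpha J$ remains close to $1$. Now pull back the map, $J$ and $\Psi$ by the diffeomorphism $h$. Keeping the notation, we have achieved that
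$$\det(\alpha J)>0\quad\text{everywhere},\qquad J=d\varphi\quad\text{near }A,$$
and each simplex is still mapped into its chart.

It remains to treat each $n$-simplex $\Delta$ relative to its boundary. In the chart write $V=\R\oplus\R^{r-1}$ and $\Psi=(\wh\alpha,\wh\beta)$, where $\wh\alpha=(\alpha,\beta_1)$ takes values in $T\Delta\oplus\R$. By (H2), $\wh\alpha$ is horizontal. Let $\nu=\Psi^{-1}(0,e_1)$. The endomorphism
$$
C=\wh\alpha\circ(J,\nu)=\begin{pmatrix}\alpha J&0\\ \beta_1J&1\end{pmatrix}
$$
of $T\Delta\oplus\R$ is invertible. Near $\Delta\times\{0\}$ in $M^+\times\R$ consider the $1$-jet with value $\varphi(m)+s\nu(m)$ and derivative $(J+s\,d\nu,\nu)$ at $(m,s)$. It is holonomic near $\partial\Delta\times\{0\}$. Relative holonomic approximation gives a diffeomorphism $\wh h$ and a map $\wh\varphi$ defined near $\wh h(\Delta\times\{0\})$. Put $\varphi'(m)=\wh\varphi(\wh h(m,0))$, and carry $\Psi=(\wh\alpha,\wh\beta)$ to $\varphi'$. The derivative of $\wh\varphi$ at $\wh h(m,0)$ is close to $(J,\nu)(m)$. Hence
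$$C'=\wh\alpha\circ d(\wh\varphi\circ\wh h)(m,0)$$
is invertible. It equals $C$ near $\partial\Delta$. Define $\Psi'=(CC'^{-1}\wh\alpha,\wh\beta)$. This isomorphism is admissible, since its first component and $u_1$ are horizontal. It agrees with $\Psi$ near $\partial\Delta$, so that $\det(CC'^{-1})>0$ on $\Delta$. Finally $CC'^{-1}\wh\alpha\circ d(\wh\varphi\circ\wh h)=C$, and the upper left block of this identity reads $\alpha'\circ d\varphi'=\alpha J$.
\end{proof}

\begin{lem}\label{equations}
Let $\Psi=(\alpha,\beta)$ be admissible with $\det(\alpha\circ d\varphi)>0$. Assume that $\varphi$ is transversal to the strata of $Y$ and that $\varphi(\partial M^+)\cap Y=\emptyset$. Then $M=\varphi^{-1}(Y)$ carries a germ $\tau$ which makes it a cut-out manifold. The resulting isomorphism of orientation sheaves is the one induced by $\Psi$.
\end{lem}

\begin{proof}
The set $M$ is a compact manifold with corners. The map
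$$\beta'=\beta-\beta\circ d\varphi\circ(\alpha\circ d\varphi)^{-1}\circ\alpha$$
is onto $\varphi^*V$ and has kernel $d\varphi(TM^+)$. Moreover $\beta'-u$ is horizontal. We shall find $\tau$ satisfying
\begin{equation}\label{taujet}
v-\tau\circ\pi=0\quad\text{and}\quad d(v-\tau\circ\pi)=\beta'\qquad\text{along }\varphi|_M .
\end{equation}
Near a point of $M$ there are an sc-smooth map $\xi:U_x\to\R^b$ and smooth matrices $A$, $A'$ on $M$ with $\beta'=dv-A\,d(\xi\circ\pi)$ and $\alpha=A'\,d(\xi\circ\pi)$. Since $\alpha\circ d\varphi$ is invertible, $\xi\circ\pi\circ\varphi$ is locally an embedding into $\R^b$. The identity $\beta'\circ d\varphi=0$ says that $d(v\circ\varphi)=A\,d(\xi\circ\pi\circ\varphi)$. Using tubular coordinates we therefore find a smooth map $H:\R^b\to\R^r$ with value $v\circ\varphi$ and derivative $A$ along this embedded piece. Then $H\circ\xi$ solves \eqref{taujet} locally.

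The lifts of $\pi\circ\varphi$ embed small compact pieces of $M$ in $X$. Germs along $\pi\circ\varphi$ of sc-smooth bump functions with small support can thus be extended by zero over $M$. Normalizing finitely many of them gives a partition of unity consisting of such germs. We use it to patch the local solutions, which preserves \eqref{taujet}.

By transversality, $\beta'$ is surjective on the tangent spaces of the strata. The zero set of $v-\tau_m\circ\pi$ is therefore an $n$-manifold with corners near $\varphi(m)$. The map $\varphi$ immerses $M$ into it, transversally to the strata, and so is a local diffeomorphism onto it. The assertion about orientations follows from $\det(\alpha\circ d\varphi)>0$.
\end{proof}

\subsection{General Position}

We now combine the two preceding subsections.

\begin{prop}\label{manifold}
There are a cut-out manifold $(M,\varphi,\tau)$ and a power $q$ of $\ell$ such that $\varphi_!1=qe$ and the mass of $\frac1q[M]$ is everywhere less than $1$. If $k>n$, one can achieve that $\pi\circ\varphi:M\to Z$ is injective. If (b) holds, one can also achieve that its image consists of points with trivial isotropy.
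\end{prop}

\begin{proof}
Let $Y_0\subset Y^+$ be a compact suborbifold with boundary, of codimension $0$, containing $S$ in its interior. The isotropy groups act faithfully on $V$, so the frame bundle of $V$ over $Y_0$ is a manifold. Proposition \ref{degree} gives a map $\rho:\wh Y\to Y_0$ whose degree $q_0$ is a power of $\ell$. On the manifold $\wh Y$ we perturb the section $\rho^*v$ slightly, so that it and its restriction to $\partial\wh Y$ become transversal to zero. Let $M^+$ be the zero set, and $\varphi=\rho|_{M^+}$. Since $v\neq0$ on $\partial Y_0\cap Y$, we have $\varphi(\partial M^+)\cap Y=\emptyset$. There is a stable isomorphism
\begin{equation}\label{stable}
\varphi^*TY^+\cong TM^+\oplus\varphi^*V .
\end{equation}
The fundamental class of $M^+$ defines a twisted homology class of the pair $(Y^+,Y^+\setminus Y)$. Its Lefschetz dual in $H^r_c(Y;\fo)$ is $\rho_!\rho^*e=q_0e$. This class is unchanged by homotopies of $\varphi$ which keep the boundary outside $Y$, and it depends on \eqref{stable} only through the orientations. If $n<0$, then $M^+$ is empty and we are done.

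Let $n\geq0$. The bundles in \eqref{stable} have rank $n+r>\dim M^+$, so the stable isomorphism is homotopic to an actual one. By Lemmas \ref{formal} and \ref{holonomic} we may assume that it is admissible and that $\det(\alpha\circ d\varphi)>0$. This property persists under $C^1$-small perturbations of $\varphi$. Let $q_1$ be a power of $\ell$ greater than $(n+1)\max\sharp G_x$. Replace $M^+$ by the disjoint union of $q_1$ copies, and put $q=q_0q_1$.

Consider points $y_1,\ldots,y_j\in Y$ over one object $x$. By \eqref{rankpi} there is a map $\xi:U_x\to\R^{n+k}$, linear in a chart, such that $\xi\circ\pi$ is a submersion near each $y_i$. Extending these maps to $Y^+$, we see that the $j$-tuples of points of $Y$ having a common image in $Z$ are contained, in charts, in countably many submanifolds of $(Y^+)^j$ of codimension $(j-1)(n+k)$. Apply the multijet transversality theorem to the sections $\zeta$ which parametrize the maps near $\varphi$. After an arbitrarily small perturbation, $\varphi$ is transversal to the strata of $Y$, and no $j$ distinct points of $\varphi^{-1}(Y)$ have a common image in $Z$ as soon as
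$$(j-1)(n+k)>jn .$$
This inequality holds for $j=n+2$, and for $j=2$ if $k>n$. If (b) holds, $\varphi$ can at the same time be made to miss the sets of codimension $n+1$ in Proposition \ref{reduction} (4).

Lemma \ref{equations} now gives a cut-out manifold with $\varphi_!1=qe$. The mass of $[M]$ is at most $(n+1)\max\sharp G_x<q$.
\end{proof}

\section{Global Fredholm Theory}

In this section we deduce the theorems of the introduction.

\subsection{Perturbation Results}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{reduction} with $k=1$, and let $R=\Z[1/\ell]$. By Proposition \ref{manifold} and Theorem \ref{prescribe} there is a positive signed multisection of mass $1$ whose principal part is a finite combination of cut-out manifolds with positive coefficients in $R$. Let $q$ be a power of $\ell$ which is a common denominator of these coefficients. Let $M$ be the disjoint union of the manifolds, each repeated according to its numerator. The principal part is then $\frac1q[M]$, and Lemma \ref{tolambda} gives $\lambda$.
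\end{proof}

\begin{proof}[Proof of Theorem \ref{embedded}]
We argue in the same way with $k=\max\{n,1\}+1$. Since $k\geq2$, no additional manifolds appear in Theorem \ref{prescribe}. Hence the model is the manifold of Proposition \ref{manifold}. Since $k>n$, the map $\psi$ is injective, and by compactness it is a homeomorphism onto its image. Under (b), the image lies in the open set of points with trivial isotropy, which is an M-polyfold. There $\psi$ is an embedding, and the weight is $1/q$.
\end{proof}

\subsection{Invariants}

Let $f$ be oriented and $(f,\lambda)$ unbranched. The sheets are transversal zero sets of the sections $F-\gamma_*s_m$, so they are oriented, compatibly with the morphisms. Since $s$ is one germ along $\psi$, this orients $M$. Near an object $x$, the branched integral is $1/\sharp G_x$ times the weighted sum of the integrals over the sheets, \cite[Section 3.3]{HWZ3}. Each point of $\psi^{-1}(|x|)$ contributes $\sharp G_x$ sheets of weight $1/q$, which are translates of one another. This proves \eqref{integrals}.

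\begin{proof}[Proof of Theorem \ref{vanishing}]
A pair with empty solution set is transversal. Hence (2) implies (1) by \cite[Theorem 1.3]{HWZ3}.

Assume (1). Apply Proposition \ref{reduction} with $k=2$, and take $R=\Q$. It suffices to show that $e=0$, for then Theorem \ref{prescribe} and Lemma \ref{tolambda} apply with $M=\emptyset$. The tangent spaces of $Y$ are the kernels of the surjective linearizations of $F-\iota v$. The orientation of $f$ therefore identifies $\fo$ with the orientation sheaf of $Y$. If $e\neq0$, Poincar\'e duality gives a class $\theta\in H^n(|Y|;\R)$ with $\langle\theta\cup e,[Y]\rangle\neq0$.

By Lemma \ref{dimension}, the space $S$ embeds in some $\R^b$. By the continuity of \v Cech cohomology, $\theta|_S$ is the restriction of the class of a closed form on an open neighborhood $O\subset\R^b$ of $S$. Using a partition of unity we approximate the embedding by an sc-smooth map from a neighborhood $U'\subset Z$ of $S$ to $O$. The pull-back is a closed sc-differential form $\omega$ on $U'$, and $[\pi^*\omega]$ and $\theta$ have the same restriction to $S$. The sets $Y_\delta=Y\cap\{|v|<\delta\}$ form a neighborhood basis of $S$ in $Y$. Hence, for small $\delta$, the closure of $Y_\delta$ lies over $U'$ and $[\pi^*\omega]=\theta$ on $Y_\delta$.

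Carry out the proof of Theorem \ref{main} with $k=2$ and with $\delta\iota$ in place of $\iota$. We obtain a small unbranched perturbation of $f|U'$. Its model is a cut-out manifold in $Y_\delta$, and its Gysin class in $Y$ is $qe$. By \eqref{integrals},
$$
\Phi_{f|U'}([\omega])=\frac1q\int_M\varphi^*\pi^*\omega=\pm\langle\theta\cup e,[Y]\rangle\neq0,
$$
contradicting (1).
\end{proof}

\section{Appendix}

We supply two technical lemmas used in the reduction.

\subsection{Covering Dimension}

\begin{lem}\label{dimension}
Let a compact subset of $Z$ be covered by the images of finitely many compact subsets of finite-dimensional manifolds with corners under sc-smooth maps to $X$. Then it has finite covering dimension. In particular this holds for $S$ and $K$.
\end{lem}

\begin{proof}
We may assume that each piece is mapped into a set $U_x$ contained in a chart. The union of the $G_x$-translates of its image is a finite union of Lipschitz images of compact subsets of Euclidean space. It has finite Hausdorff dimension, hence finite covering dimension, and so embeds in some $\R^b$. Its quotient by $G_x$ embeds in a finite symmetric product of $\R^b$, and is therefore finite-dimensional. The finite sum theorem of dimension theory completes the proof. The last statement follows from (F3).
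\end{proof}

\subsection{Vector Bundles near the Solution Set}

We use the following case of Pardon's theorem \cite[Theorem 1.1]{P1}. A separated orbispace with isotropy groups of bounded order, whose orbit space is compact and of finite covering dimension, carries a continuous vector bundle of constant positive rank whose fibers are sums of regular representations.

\begin{lem}\label{bundle}
Over a neighborhood of $S$ there is an sc-smooth Euclidean vector bundle of finite rank, with an isometric action of the morphisms, whose fibers over $S$ are nonzero sums of regular representations.
\end{lem}

\begin{proof}
By (F1) and Lemma \ref{dimension}, Pardon's theorem applies to the subgroupoid $F^{-1}(0)$. Let $V^0$ be the resulting real bundle, of rank $b$, with an invariant metric. Cover $S$ by finitely many sets $|U_i|$ as in (F1), with groups $G_i$ and orthonormal trivializations $t_i$ of $V^0$ over $U_i\cap F^{-1}(0)$. Choose invariant sc-smooth functions $\rho_i$, supported in $|U_i|$, such that $\sum\sharp G_i\cdot\rho_i^2=1$ on $S$.

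For an object $x$ let $A_x$ be the set of pairs $(i,\gamma)$, where $\gamma$ is a morphism from $x$ to a point of $U_i$. For each $i$ there are $\sharp G_i$ such morphisms or none. If $F(x)=0$, the map
$$V^0_x\to(\R^b)^{A_x},\qquad v\mapsto\bigl(\rho_i(x)\,t_i(\gamma v)\bigr)_{(i,\gamma)},$$
is therefore an isometric embedding, natural with respect to morphisms. The orthogonal projection onto its image has the matrix entries
\begin{equation}\label{kernel}
\rho_i(x)\rho_j(x)\,k_{ij}(\gamma\circ\gamma'^{-1}),\qquad\text{where }k_{ij}(\eta)=t_i\circ\eta\circ t_j^{-1}.
\end{equation}
The function $k_{ij}$ is continuous on a closed subset of the M-polyfold of morphisms from $U_j$ to $U_i$. With a partition of unity we approximate it uniformly by an sc-smooth function on this M-polyfold. By averaging we retain the symmetry $k_{ji}(\eta^{-1})=k_{ij}(\eta)^{T}$.

With the new functions, \eqref{kernel} defines a symmetric operator on $(\R^b)^{A_x}$ for every object $x$, natural with respect to morphisms. Locally it is an sc-smooth matrix of fixed size, extended by zero. The cardinality of $A_x$ is bounded, so over $S$ the operator is uniformly close to the above projection. Its spectrum is thus close to $\{0,1\}$ over a neighborhood of $S$. The spectral subspaces belonging to the eigenvalues near $1$ form an sc-smooth bundle. At a solution $x$, the fiber is isomorphic to $V^0_x$ as a representation of $G_x$.
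\end{proof}

\end{document}
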